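\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Extreme points in James tree spaces]{The Extreme Points of the Unit Ball of James tree spaces and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and let $X$ be the $p$-James space of a countable tree of height at most $\omega$. We characterize the extreme points of the unit balls of $X$, $X^*$ and $X^{**}$. We also answer, in the negative, Argyros' question whether every separated unit vector of the James tree space $JT$ is extreme. The separated unit vectors form the norm closure of the set of extreme points, and those in $\ell_1$ are extreme, but there is one in weak $\ell_1$ which is not.
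\end{abstract}

\maketitle

\section{Introduction}

R.C. James constructed two well-known spaces by summing over disjoint intervals of an ordered set. The first is the quasi-reflexive space $J$ (\cite{J1}). The second is the James tree space $JT$ (\cite{J2}, \cite{LS}), which is separable, does not contain $\ell_1$ and has a non-separable dual. Both belong to the following family of real Banach spaces.

Let $1<p<\infty$, and let $T$ be a countable rooted tree in which each node has finitely many predecessors. A \emph{segment} is a non-empty chain which contains every node lying between two of its nodes. We write $x(S)=\sum_{t\in S}x(t)$. The space $X=J_p(T)$ consists of the functions $x:T\to\R$ for which
\begin{equation}\label{eq:norm}
\|x\|=\sup\Bigl\{\Bigl(\sum_{i=1}^n|x(S_i)|^p\Bigr)^{1/p}: S_1,\dots,S_n\text{ disjoint finite segments}\Bigr\}
\end{equation}
is finite. For $p=2$, the tree $\N$ gives $J$ and the dyadic tree gives $JT$.

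S. Bellenot (\cite{B}) showed that the set $Ext(B_J)$ of extreme points of the unit ball of $J$ is $\{x:\|x\|=\|x\|_2=1\}$. S.A. Argyros and M. Gonz\'alez (\cite{AG}) gave another proof, and described $Ext(B_{J^*})$ and $Ext(B_{J^{**}})$.

The study of $Ext(B_{JT})$ was begun by Argyros (\cite{A}). He proved that extreme points are \emph{separated} (Definition \ref{def:sep}). He obtained the converse for positive vectors, for vectors with well-founded range, and for vectors supported by incomparable segments or by one branch and a finite set. The converse in general is the main problem of \cite{A}, where it is left open even for vectors supported by two branches.

Here we solve this problem, and we describe the extreme points of $B_X$, $B_{X^*}$ and $B_{X^{**}}$ for all $T$ and $p$.

Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:X} we distribute $\|x\|^p$ over the nodes as a weight $d_x$ satisfying $|x(S)|^p\le d_x(S)$ for all $S$. The slack in these inequalities defines a shortest path pseudometric $\rho_x$, and we prove:
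\smallskip

Theorem \ref{thm:main}: A unit vector $x$ is in $Ext(B_X)$ if and only if it is separated and $\rho_x=0$.
\smallskip

The second condition is automatic when $x\in\ell_1(T)$, and when the support of $x$ has only countably many branches (Corollary \ref{cor:l1}). Moreover, the separated unit vectors form the norm closure of $Ext(B_X)$ (Theorem \ref{thm:closure}). The weight $d_x$ is an infinite version of the dual solution which dynamic programming provides for packings of subtrees; see I. B\'ar\'any, J. Edmonds and L. Wolsey (\cite{BEW}). The condition $\rho_x=0$ is modelled on J.D. Farmer's description of extreme Lipschitz functions (\cite{F}).

In Section \ref{sec:bidual} we obtain the corresponding theorem for $X^{**}$.

Section \ref{sec:dual} deals with $X^*$. Its extreme points are combinations $\sum_i\alpha_iI_i^*$ of the summing functionals of disjoint segments, and Theorem \ref{thm:dual} characterizes them by three conditions. The first two extend the conditions found in \cite{AG}. The third has no counterpart in $J^*$: it says that a certain linear system has only trivial solutions. If $\sum_i|\alpha_i|<\infty$, it reduces to a comparison between the values at a node and at its children (Proposition \ref{prop:local}).

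Section \ref{sec:ex} shows that the additional conditions are needed. For every $p$ we construct on the dyadic tree a separated unit vector in weak $\ell_1$ which is not extreme (Theorem \ref{thm:counter}). It follows that separation characterizes $Ext(B_X)$ exactly when $T$ has countably many branches, and that $Ext(B_{JT})$, unlike the closed set $Ext(B_J)$, is not even an $F_\sigma$ set. The summability hypothesis is sharp in the dual as well.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $T$ and $p$, and let $1/p+1/q=1$. The root is $\emptyset$. A node $t$ has level $|t|$, parent $t^-$ and wedge $T_t=\{s:s\ge t\}$, and $e_t$ is the corresponding unit vector. A set is \emph{initial} if it contains the predecessors of its nodes. A \emph{branch} is an infinite maximal chain, and $\Gamma$ is the set of branches. An infinite segment is a final part of a unique branch, called its \emph{end}.

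For a segment $S$, we denote by $h(S)$ the set of nodes outside $S$ whose parent is in $S$. Thus $T_{\min S}$ is the disjoint union of $S$ and the wedges $T_s$, $s\in h(S)$.

\subsection{Some properties of $X$ and $X^*$}
If $U$ is initial, then
\begin{equation}\label{eq:split}
\|x|_U\|^p+\|x|_{T\setminus U}\|^p\le\|x\|^p .
\end{equation}
Hence $x|_U\to x$ as $U$ increases through the finite initial sets. It also follows that $x_n\to x$ in norm whenever $x_n\to x$ pointwise and $\|x_n\|\to\|x\|$.

Consequently every segment $S$ defines a functional $S^*(x)=x(S)$, and we may allow countable families of arbitrary segments in \eqref{eq:norm}. The segments, together with the empty set, form a compact subset of $\{0,1\}^T$ on which $S\mapsto x(S)$ is continuous. For $\phi\in X^*$ we write $\phi(t)=\phi(e_t)$. These values determine $\phi$.

Let $\mc D\subset B_{X^*}$ be the set of all norm convergent sums $\sum_j\beta_jL_j^*$, where the $L_j$ are disjoint segments and $\sum_j|\beta_j|^q\le1$. This is the usual norming set (see \cite{S}, \cite{AG}). Let $\Omega$ be the compact metrizable space of all such sequences $(\beta_j,L_j)_{j\in\N}$ with $|\beta_1|\ge|\beta_2|\ge\cdots$, where empty $L_j$ are allowed. The map $\Omega\to\mc D$ is onto, and it is $w^*$-continuous because $|\beta_j|\le j^{-1/q}$. So a Borel probability on $\Omega$ gives a random element $\psi$ of $\mc D$, which has a $w^*$-mean $\E\psi$.

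\begin{lemma}\label{lem:mean}
Every $\phi\in B_{X^*}$ is such a mean. It is extreme if and only if every random element of $\mc D$ with mean $\phi$ equals $\phi$ almost surely. In particular, $Ext(B_{X^*})\subset\mc D$.
\end{lemma}
\begin{proof}
The means form a $w^*$-compact convex set containing the symmetric norming set $\mc D$, so they fill $B_{X^*}$. If $\E\psi=\phi$ and some $\psi(t)$ is not almost surely constant, then conditioning on $\{\psi(t)>\phi(t)\}$ and on its complement shows that $\phi$ is not extreme. Conversely, if $\phi$ is the midpoint of two different points of $B_{X^*}$, the average of two probabilities representing them gives a non-constant $\psi$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $D:T\to[0,\infty)$ satisfy $D(t)\le\sum_{s^-=t}D(s)$ for all $t$. If $A\subset T$ meets every branch, then $D(\emptyset)\le\sum_{a\in A}D(a)$.
\end{lemma}
\begin{proof}
A node $t$ with $D(t)>\sum_{a\in A\cap T_t}D(a)$ is not in $A$, and it has a child with the same property. If the root had this property, we would get a branch missing $A$.
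\end{proof}

\section{A characterization of the extreme points of $B_X$}\label{sec:X}

\subsection{The weight of a vector}
For $x\in X$ we set $V_x(t)=\|x|_{T_t}\|^p$, and we define the \emph{weight} of a segment by
\begin{equation}\label{eq:weight}
d_x(S)=V_x(\min S)-\sum_{s\in h(S)}V_x(s).
\end{equation}
We write $d_x(t)$ for $d_x(\{t\})$, and we call $S$ \emph{tight} if $|x(S)|^p=d_x(S)$.

\begin{lemma}\label{lem:weight}
Let $x\in X$.
\begin{enumerate}
\item $|x(S)|^p\le d_x(S)$ for every segment $S$.
\item $V_x(t)=\sum_{s\ge t}d_x(s)$ and $d_x(S)=\sum_{s\in S}d_x(s)$.
\item Every node is the first node of a tight segment.
\item If $x(t)=0$, then $d_x(t)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Join $S$ to almost norming families in the wedges $T_s$, $s\in h(S)$.

(2) If $U$ is a finite initial subset of $T_t$, the sum $\sum_{s\in U}d_x(s)$ telescopes to $V_x(t)-\|x|_{T_t\setminus U}\|^p$. This gives the first equality, and the second follows from \eqref{eq:weight}.

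(3) In computing $V_x(t)$ we may assume that one member $S$ of the family contains $t$. Such a family contributes at most
$$|x(S)|^p+\sum_{s\in h(S)}V_x(s)=V_x(t)-\bigl(d_x(S)-|x(S)|^p\bigr).$$
So $d_x(S)-|x(S)|^p$ has infimum $0$ on the segments starting at $t$. By compactness the infimum is attained.

(4) For a tight $S$ starting at $t$ we have $d_x(S)=|x(S\setminus\{t\})|^p\le d_x(S)-d_x(t)$.
\end{proof}

An \emph{$x$-norming partition} is a partition of $T$ into segments with $\sum|x(S)|^p=\|x\|^p$. By (1) and (2), this means that all its members are tight. One is obtained by choosing a tight segment $S$ starting at the root and repeating the choice in each wedge $T_s$, $s\in h(S)$.

The next lemma extends the sign and exchange arguments of \cite[Section 3]{AG}. We state it for any additive functions $\xi,\delta$ on the segments such that $|\xi(S)|^p\le\delta(S)$ for all $S$. Tightness again means equality, and both functions vanish on the empty set.

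\begin{lemma}\label{lem:tight}
Let $L$ be tight with $\xi(L)>0$. Split it into a non-empty initial part $A$ and a possibly empty final part $C$.
\begin{enumerate}
\item $\xi(A)\ge0$, with equality only if $\delta(A)=0$. The same holds for $C$.
\item Suppose that $\delta(A)>0$ and that $A,N,L'$ are consecutive pieces of a segment, where $\delta(N)=0$ and $L'$ is tight. Then $\xi(L')\le\xi(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\xi(A)\le0$, then $\delta(A)+\delta(C)=\xi(L)^p\le\xi(C)^p\le\delta(C)$. Hence $\delta(A)=0$ and $\xi(A)=0$. The argument for $C$ is symmetric.

(2) Put $a=\xi(A)>0$, $c=\xi(C)\ge0$ and $b=\xi(L')$. If $b>c$, then
$$(a+b)^p-b^p\le\delta(A)=(a+c)^p-\delta(C)\le(a+c)^p-c^p,$$
although $r\mapsto(a+r)^p-r^p$ is strictly increasing on $[0,\infty)$.
\end{proof}

\subsection{Separated vectors}

\begin{definition}\label{def:sep}
A vector $x$ is \emph{separated at $t$} if the non-negative number
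$$\Delta_t(x)=\|x\|^p-\|x|_{T_t}\|^p-\|x|_{T\setminus T_t}\|^p$$
is zero. It is \emph{separated} if this holds for every $t$. We denote by $\Sigma$ the closed set of separated unit vectors.
\end{definition}

By joining norming partitions of $T_t$ and $T\setminus T_t$, we see that $\Delta_t(x)=0$ if and only if $t$ is the first node of a member of some $x$-norming partition. The definition in \cite{A} asks that any two nodes in the order-convex hull of $\supp(x)$ lie in different members of some norming family. The two definitions agree, since $\Delta_t(x)=0$ automatically unless $t$ and $t^-$ both lie in that hull.

\begin{lemma}\label{lem:face}
If $x$ is separated at $t$ and $\|x\pm y\|\le\|x\|$, then $x\pm y$ are separated at $t$ and $V_{x\pm y}(t)=V_x(t)$.
\end{lemma}
\begin{proof}
Put $\Phi(z)=(\|z|_{T_t}\|,\|z|_{T\setminus T_t}\|)\in\ell_p^2$. Then $2\Phi(x)\le\Phi(x+y)+\Phi(x-y)$ coordinatewise, and
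$\|\Phi(x\pm y)\|_p\le\|x\pm y\|\le\|x\|=\|\Phi(x)\|_p$.
Strict convexity gives $\Phi(x\pm y)=\Phi(x)$, and so equality holds throughout.
\end{proof}

The perturbation in the next lemma comes from \cite{AG} and \cite{A}.

\begin{lemma}\label{lem:move}
Suppose that $z$ is not separated at $t$, and let $v=e_t-e_{t^-}$. There is $\lambda\ne0$ such that $\|z\pm\lambda v\|=\|z\|$ and $z+\lambda v$ is separated at $t$.
\end{lemma}
\begin{proof}
Let
\begin{equation}\label{eq:f}
f(\lambda)=\|z|_{T_t}+\lambda e_t\|^p+\|z|_{T\setminus T_t}-\lambda e_{t^-}\|^p .
\end{equation}
If a member of a disjoint family contains both $t^-$ and $t$, the value of the family at $z+\lambda v$ does not depend on $\lambda$. The supremum over the other families is $f(\lambda)$. So $\|z+\lambda v\|^p=\max\{f(\lambda),M\}$ for a constant $M$. Since $f(0)<\|z\|^p$, we have $M=\|z\|^p$. The function $f$ is continuous and unbounded, and we take $\lambda$ of least modulus with $f(\lambda)=\|z\|^p$.
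\end{proof}

\subsection{On the extreme points of $B_X$}
Add a new point $o$ to $T$ as the parent of the root. The \emph{slack} of a segment is
$$\gamma_x(S)=d_x(S)^{1/p}-|x(S)|\ge0 .$$
For $s<t$ in $T\cup\{o\}$ we put $\gamma_x(s,t)=\gamma_x(t,s)=\gamma_x((s,t])$. On $T\cup\{o\}$ we define the pseudometric
\begin{equation}\label{eq:rho}
\rho_x(s,t)=\inf\sum_{k=1}^n\gamma_x(t_{k-1},t_k),
\end{equation}
where the infimum is over all sequences $s=t_0,t_1,\dots,t_n=t$ in which consecutive terms are distinct and comparable.

\begin{theorem}\label{thm:main}
A unit vector $x\in X$ is in $Ext(B_X)$ if and only if it is separated and $\rho_x=0$.
\end{theorem}

We first determine all the admissible perturbations of a separated vector.

\begin{proposition}\label{prop:pert}
Let $x\in\Sigma$ and $y:T\to\R$. Put $g(o)=0$ and $g(t)=\sum_{s\le t}y(s)$. The following are equivalent:
\begin{enumerate}
\item $\|x\pm y\|\le1$.
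\item $|y(S)|\le\gamma_x(S)$ for every finite segment $S$.
\item $|g(s)-g(t)|\le\rho_x(s,t)$ for all $s,t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition (2) says that $|x(S)\pm y(S)|^p\le d_x(S)$. Since $\sum_td_x(t)=1$, it implies (1). If (1) holds, Lemma \ref{lem:face} gives $d_{x\pm y}=d_x$, and (2) follows from Lemma \ref{lem:weight}(1). Finally, (2) and (3) are equivalent because $y((s,t])=g(t)-g(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extreme points are separated by Lemma \ref{lem:move}. Let $x\in\Sigma$. If $\rho_x=0$, only $y=0$ satisfies Proposition \ref{prop:pert}(3). Otherwise $g=\rho_x(o,\cdot)$ is a non-zero function satisfying it, and $y(t)=g(t)-g(t^-)$ shows that $x$ is not extreme.
\end{proof}

\subsection{Further properties of $Ext(B_X)$}
We regard $T'=\supp(x)\cup\{\emptyset\}$ as a tree with the inherited order.

\begin{theorem}\label{thm:small}
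Let $x\in\Sigma$. Suppose that for every $\e>0$ some set $A\subset T'$ meets all the branches of $T'$ and satisfies $\sum_{t\in A}\|x|_{T_t}\|<\e$. Then $x\in Ext(B_X)$.
\end{theorem}
\begin{proof}
Let $y$ and $g$ satisfy the conditions of Proposition \ref{prop:pert}, and let $D(t)$ be the diameter of $g(T_t)$. For $s\ge t$ we have $|g(s)-g(t^-)|\le d_x([t,s])^{1/p}\le\|x|_{T_t}\|$, so $D(t)\le2\|x|_{T_t}\|$.

By continuity, condition (2) of that proposition also holds for infinite segments. Hence $y(S)=0$ for a tight segment $S$ starting at $t$, and therefore
\begin{equation}\label{eq:touch}
g(t^-)\in\overline{g(T_t)}\qquad(t\in T).
\end{equation}
By Lemma \ref{lem:weight}(4), $y$ vanishes outside $\supp(x)$. Let $t\in T'$, and let $s$ run through its children in $T'$. Then $g(s^-)=g(t)$ and $g(T_t)=\{g(t)\}\cup\bigcup_sg(T_s)$. By \eqref{eq:touch}, all the sets $\overline{g(T_s)}$ contain $g(t)$. Thus $D(t)\le\sum_sD(s)$.

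Lemma \ref{lem:barrier}, applied to $T'$, gives $D(\emptyset)=0$. So $g$ is constant on $T$, and the constant is $g(o)=0$ by \eqref{eq:touch}. Hence $y=0$.
\end{proof}

\begin{corollary}\label{cor:l1}
A vector $x\in\Sigma$ is extreme if $x\in\ell_1(T)$, and also if $T'$ has at most countably many branches.
\end{corollary}
\begin{proof}
In the first case let $A$ be a distant level of $T'$, and use $\|\cdot\|\le\|\cdot\|_1$. In the second, choose on the $k$-th branch a node $t$ with $\|x|_{T_t}\|<2^{-k}\e$.
\end{proof}

In particular, this settles the case of two branches. It also gives Bellenot's theorem for all $p$.

\begin{corollary}\label{cor:line}
If $T=\N$, then $x\in Ext(B_X)$ if and only if $\|x\|=\|x\|_p=1$.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:l1}, $Ext(B_X)=\Sigma$. If $\|x\|=\|x\|_p$, the singletons form a norming partition, so $x$ is separated.

Conversely, let $x\in\Sigma$. We show that $d_x(n)=|x(n)|^p$, and we may assume that $x(n)>0$. Separation at $n+1$ gives a tight segment $A\cup\{n\}$ ending at $n$. Let $L'$ be a tight segment starting at $n$. Both have positive sum by Lemma \ref{lem:tight}(1). If $d_x(A)=0$, then $\{n\}$ is tight. Otherwise Lemma \ref{lem:tight}(2) gives $d_x(n)\le x(L')^p\le x(n)^p$.
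\end{proof}

\begin{theorem}\label{thm:closure}
The finitely supported extreme points are norm dense in $\Sigma$. Hence $\Sigma$ is the norm closure of $Ext(B_X)$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:l1} we may assume that $T$ is infinite. Let $z\in B_X$ and $s\in T$. There is at most one child $t$ of $s$ at which $z$ is not separated, because all but at most one of the children are first nodes in any given norming partition. If there is such a $t$, let $R_sz=z+\lambda v$ be the vector of Lemma \ref{lem:move}. Otherwise let $R_sz=z$. Then $\|R_sz\|=\|z\|$. By Lemma \ref{lem:face}, $R_sz$ is separated wherever $z$ is, and so it is separated at all the children of $s$.

We estimate $\lambda$. The function
$$\eta(r)=\min_{|a|\le1}\bigl(|a+r|^p+|a-r|^p-2|a|^p\bigr)$$
is positive and non-decreasing for $r>0$. Let $S$ be a tight segment for $z$ starting at $t$, and put $a=z(S)$. The first term in \eqref{eq:f} is at least $V_z(t)+|a+\lambda|^p-|a|^p$, and the second is convex in $\lambda$. Hence
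$$2\|z\|^p\ge f(\lambda)+f(-\lambda)\ge2f(0)+\eta(|\lambda|),$$
that is, $\eta(|\lambda|)\le2\Delta_t(z)$. Fix $x\in\Sigma$. As $z\to x$ we have $\sup_t\Delta_t(z)\to0$, and therefore $R_sz\to x$.

Enumerate $T$ as $(s_n)$, with parents before their children. Put $U_n=\{s_1,\dots,s_n\}$ and
$$z_n=R_{s_n}\cdots R_{s_1}(x|_{U_n}).$$
A vector supported by $U_n$ is separated at every node outside $U_n$. It follows that $z_n$ is supported by $U_n$ and is separated. For fixed $k$ we have $R_{s_k}\cdots R_{s_1}(x|_{U_n})\to x$, and the later operations do not change the coordinates in $U_k$. So $z_n\to x$ pointwise. Since $\|z_n\|=\|x|_{U_n}\|\to1$, the convergence is in norm. The vectors $z_n/\|z_n\|$ are extreme by Corollary \ref{cor:l1}.
\end{proof}

\section{The norm of $X^{**}$ and the extreme points of $B_{X^{**}}$}\label{sec:bidual}

\subsection{The norm of $X^{**}$}
For an additive function $\xi$ on all the segments, define $\|\xi\|$ by \eqref{eq:norm}, now allowing infinite segments. For $p=2$ the following description is essentially known (\cite{LS}, \cite{Br}). We include a proof for all $p$.

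\begin{proposition}\label{prop:bidual}
The formula $\xi(S)=x^{**}(S^*)$ identifies $X^{**}$ isometrically with the space of additive functions of finite norm.
\end{proposition}
\begin{proof}
Let $(x_n)$ be bounded in $X$. After passing to a subsequence, $x_n(t)$ converges and $V_{x_n}(t)\to V(t)$ for every $t$. The sums of $V$ over antichains are uniformly bounded, so $\inf_{t\in\sigma}V(t)>0$ for only countably many branches $\sigma$. We may assume that $x_n(\sigma)$ converges for these branches. It converges for the others too, since $\limsup_n|x_n(\sigma\cap T_t)|^p\le V(t)$ for $t\in\sigma$. Thus $\psi(x_n)$ converges for all $\psi\in\mc D$. By Lemma \ref{lem:mean} and bounded convergence, $(x_n)$ is weakly Cauchy. So $X$ does not contain $\ell_1$.

By the theorem of Odell and Rosenthal (\cite{OR}), every element of the bidual of a separable space not containing $\ell_1$ is the $w^*$-limit of a sequence from the space. Hence $x^{**}(\E\psi)=\E\,x^{**}(\psi)$, and $\|x^{**}\|=\sup_{\psi\in\mc D}x^{**}(\psi)=\|\xi\|$.

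Now let $\xi$ be additive with $\|\xi\|\le1$. By $w^*$-compactness it suffices to find $x\in B_X$ agreeing with $\xi$ on finitely many given segments. Choose a level $n$ which lies beyond their first nodes and beyond the finite ones, and at which their distinct ends have distinct nodes. Put $x(t)=\xi(\{t\})$ for $|t|<n$. Put $x(t)=\xi(\sigma\cap T_t)$ if $t$ is the node of level $n$ on one of these ends $\sigma$, and $x(t)=0$ elsewhere.

For a segment $S$, let $S^+$ be its part of level less than $n$, together with $\sigma\cap T_t$ if $S$ contains one of these nodes $t$. Then $x(S)=\xi(S^+)$, and disjoint segments $S$ give disjoint sets $S^+$. So $\|x\|\le1$. The given segments satisfy $S^+=S$.
\end{proof}

\subsection{The extreme points of $B_{X^{**}}$}
For $\xi\in X^{**}$, and for $A$ a wedge or its complement, put $\xi|_A(S)=\xi(S\cap A)$. Define $V_\xi$, $d_\xi$, $\gamma_\xi$ and separation by the formulas of Section \ref{sec:X}. We order $T\cup\{o\}\cup\Gamma$ by placing each branch after its nodes, and we interpret $(s,\sigma]$ as the segment $\{t\in\sigma:t>s\}$. Formula \eqref{eq:rho} defines a pseudometric $\bar\rho_\xi$ on this larger set.

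\begin{theorem}\label{thm:bidual}
A unit vector $\xi\in X^{**}$ is in $Ext(B_{X^{**}})$ if and only if it is separated and $\bar\rho_\xi=0$.
\end{theorem}
\begin{proof}
The proofs of Lemmas \ref{lem:weight}(1), \ref{lem:face} and \ref{lem:move} only join and split finite families of segments, so they apply to $\xi$. In particular, extreme points are separated.

Next, $\sum_id_\xi(S_i)\le1$ for every finite disjoint family. Indeed, adding finitely many singletons, we may assume that its union is initial. Then each $\min S_i$ other than the root belongs to some $h(S_j)$, and the sum telescopes to at most $V_\xi(\emptyset)=1$.

Let $\xi$ be separated and let $\zeta$ be additive. As in Proposition \ref{prop:pert}, these facts show that $\|\xi\pm\zeta\|\le1$ if and only if $|\zeta(S)|\le\gamma_\xi(S)$ for all segments $S$. The formula $\zeta((s,t])=g(t)-g(s)$ is a bijection between the additive functions and the functions $g$ on $T\cup\{o\}\cup\Gamma$ with $g(o)=0$. The inequalities say that $g$ is $1$-Lipschitz for $\bar\rho_\xi$. There is a non-zero such $g$ exactly when $\bar\rho_\xi\ne0$.
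\end{proof}

\section{The extreme points of $B_{X^*}$}\label{sec:dual}

By Lemma \ref{lem:mean}, every extreme point of $B_{X^*}$ has the form
\begin{equation}\label{eq:phi}
\phi=\sum_{i\in F}\alpha_iI_i^*,\qquad \alpha_i\ne0,\qquad\sum_{i\in F}|\alpha_i|^q=1,
\end{equation}
with disjoint segments $I_i$. We put $a_i=\sign(\alpha_i)|\alpha_i|^{q-1}$, and we let $H_i$ be the smallest initial set containing $I_i$.

For a segment $S$, let $\hat S$ be $S$ together with its end, if it has one. A function on $T\cup\Gamma$ is evaluated on $S$ by summing it over $\hat S$.

\begin{definition}
A \emph{certificate} for \eqref{eq:phi} is a pair of functions $\xi$ and $\delta\ge0$ on $T\cup\Gamma$, vanishing outside $\bigcup_i\hat I_i$, such that
$$\xi(I_i)=a_i,\qquad\delta(I_i)=|a_i|^p,\qquad|\xi(S)|^p\le\delta(S)$$
for all $i\in F$ and all segments $S$.

A \emph{sliding} of \eqref{eq:phi} is a family of functions $\pi_i:T\to[0,1]$, where $\pi_i$ vanishes outside $H_i$ and is non-decreasing on $H_i$ with supremum $1$, such that
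$$\sum_i\pi_i(t)\le1\quad\text{and}\quad\sum_i\alpha_i\pi_i(t)=\phi(t)\qquad(t\in T).$$
It is \emph{trivial} if $\pi_i(t)>0$ implies $\alpha_i=\phi(t)$.
\end{definition}

For instance, the indicator functions $1_{I_i}$ form a trivial sliding.

\begin{theorem}\label{thm:dual}
A functional $\phi$ is in $Ext(B_{X^*})$ if and only if it has the form \eqref{eq:phi} and the following conditions hold:
\begin{itemize}
\item[(i)] There is a certificate.
\item[(ii)] If $t$ is a child of the last node of some $I_i$ and $\phi(t)=0$, then $\phi$ vanishes on $T_t$.
\item[(iii)] Every sliding is trivial.
\end{itemize}
\end{theorem}

Before giving the proof, we examine conditions (i) and (iii).

\begin{proposition}\label{prop:cert}
The functional \eqref{eq:phi} has norm one if and only if it has a certificate. Moreover, if $\|x_n\|=1$ and $\phi(x_n)\to1$, there are a certificate $(\xi,\delta)$ and a subsequence along which $x_n(S)\to\xi(S)$ for every segment $S$.
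\end{proposition}
\begin{proof}
In a certificate, $\delta$ has total mass $1$. So $\xi\in B_{X^{**}}$, and $\xi(\phi)=\sum_i\alpha_ia_i=1$.

Conversely, let $(x_n)$ be as stated and write $d_n=d_{x_n}$. By uniform convexity, $(x_n(I_i))_i\to(a_i)_i$ in $\ell_p$. Since $d_n$ has mass $1$ and $d_n(I_i)\ge|x_n(I_i)|^p$, we get $d_n(I_i)\to|a_i|^p$. Hence, for finite $F_0\subset F$,
\begin{equation}\label{eq:tail}
\lim_nd_n\Bigl(T\setminus\bigcup_{i\in F_0}I_i\Bigr)=\sum_{i\notin F_0}|a_i|^p .
\end{equation}
Pass to a subsequence along which $x_n\to\xi$ and $d_n\to\delta$ pointwise on $T$. Both limits vanish outside $\bigcup_iI_i$. They satisfy $|\xi(S)|^p\le\delta(S)$ for finite $S$, so their sums along infinite segments converge. At the end of each infinite $I_i$, define $\xi$ and $\delta$ so that $\xi(I_i)=a_i$ and $\delta(I_i)=|a_i|^p$. This value of $\delta$ is non-negative by Fatou's lemma. Put $\xi=\delta=0$ at the other branches.

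We have $x_n(S)\to\xi(S)$ and $d_n(S)\to\delta(S)$ when $S$ is finite or has the same end as some $I_i$. Any other $S$ has, for every finite $F_0$, a final part disjoint from $\bigcup_{i\in F_0}I_i$. So \eqref{eq:tail} gives the same convergence for $S$. Thus $(\xi,\delta)$ is a certificate.
\end{proof}

When (i) holds, Lemma \ref{lem:tight}(2) with $C$ empty gives the following rule:
\begin{equation}\label{eq:signs}
\begin{gathered}
\text{if $I_i,N,I_j$ are consecutive pieces of a segment}\\
\text{and $\phi=0$ on $N$, then }\alpha_i\alpha_j<0 .
\end{gathered}
\end{equation}
Here $N$ may be empty.

\begin{lemma}\label{lem:random}
For every sliding there are random disjoint final parts $I_i'$ of the sets $H_i$ such that $\Pb(t\in I_i')=\pi_i(t)$. Consequently $\psi=\sum_i\alpha_iI_i'^*\in\mc D$ has mean $\phi$, and it equals $\phi$ almost surely if and only if the sliding is trivial.
\end{lemma}
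\begin{proof}
We label nodes level by level, with the convention $\pi_i(o)=0$. If $t^-$ has label $i$ and $t\in H_i$, then $t$ receives the label $i$. This occurs, for some $i$, with probability $\sum_{i:t\in H_i}\pi_i(t^-)$. On the complementary event we label $t$ at random, or leave it unlabelled, so that each $i$ with $t\in H_i$ gains the probability $\pi_i(t)-\pi_i(t^-)$. This is possible because $\sum_i\pi_i(t)\le1$. Let $I_i'$ be the set of nodes with label $i$. The last assertion holds because a variable with values in $\{0,\phi(t)\}$ and mean $\phi(t)$ equals $\phi(t)$ almost surely.
\end{proof}

\begin{proposition}\label{prop:local}
Condition {\rm(iii)} implies the following local condition:
\begin{itemize}
\item[(L)] If $t$ is not the last node of any $I_i$, then $\phi(t)$ is the largest or the smallest element of $\{0,\phi(t)\}\cup\{\phi(s):s^-=t\}$.
\end{itemize}
Conversely, {\rm(L)} implies {\rm(iii)} if $\sum_i|\alpha_i|<\infty$ or if $\Gamma$ is at most countable.
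\end{proposition}
\begin{proof}
Suppose that (L) fails at $t$. We modify the sliding $(1_{I_i})$. If $\phi(t)=0$, two children of $t$ are the first nodes of segments $I_j,I_k$ with $\alpha_j\alpha_k<0$. Take $0<\lambda<1$ with $\lambda\alpha_j+(1-\lambda)\alpha_k=0$, and set $\pi_j(t)=\lambda$ and $\pi_k(t)=1-\lambda$. If $t\in I_i$, some child of $t$ is the first node of a segment $I_j$ with $\alpha_j/\alpha_i>1$. On $\{s\in I_i:s\le t\}$, set $\pi_i=0$ and $\pi_j=\alpha_i/\alpha_j$. In both cases we get a non-trivial sliding.

Now assume (L). Given a sliding, take $\psi$ from Lemma \ref{lem:random} and put
$$D(t)=\E|\psi(t)-\phi(t)|=2\,\E(\psi(t)-\phi(t))_+=2\,\E(\psi(t)-\phi(t))_- .$$
If $t$ is the last node of some $I_i$, then $D(t)=0$. Otherwise $\psi(t)$ is either $0$ or equal to $\psi(s)$ for a child $s$ of $t$. If $\phi(t)$ is the largest element in (L), it follows that
$$(\psi(t)-\phi(t))_+\le\sum_{s^-=t}(\psi(s)-\phi(s))_+ .$$
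If it is the smallest, the same holds for the negative parts. Thus $D(t)\le\sum_{s^-=t}D(s)$ for all $t$. We also have
$$D(t)\le\sum_i|\alpha_i|\,|\pi_i(t)-1_{I_i}(t)| .$$
For each $i$, the sum of $|\pi_i-1_{I_i}|$ over the $n$-th level is at most $1$ and tends to $0$. Hence $\sum_{|t|=n}D(t)\to0$ when $\sum_i|\alpha_i|<\infty$. In general, $D(t)\to0$ along every branch, because $\sum_i|\pi_i(t)-1_{I_i}(t)|\le2$ and only finitely many $|\alpha_i|$ exceed any given positive number.

Under either hypothesis, every wedge therefore contains sets which meet all its branches and on which $D$ has arbitrarily small sum. Lemma \ref{lem:barrier} gives $D=0$, so the sliding is trivial.
\end{proof}

As in \cite{AG}, we prove extremality by studying representing measures. The next proposition is the main step. Given a certificate, we call a point of $T\cup\Gamma$ \emph{heavy} if $\delta$ is positive there. Note that $\xi$ vanishes at the other points; at an end, this follows by considering final parts of the branch.

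\begin{proposition}\label{prop:rigid}
Let $\|\phi\|=1$, and let $\psi$ be given by a probability on $\Omega$ with $\E\psi=\phi$. There is a certificate such that, almost surely, $\psi=\sum_i\alpha_iI_i'^*$, where the $I_i'$ are disjoint segments and $\hat I_i'$ has the same heavy points as $\hat I_i$.
\end{proposition}
\begin{proof}
Choose unit vectors with $\phi(x_n)\to1$. Since $1-\psi(x_n)\ge0$ tends to $0$ in mean, we may assume that it does so almost surely. Let $(\xi,\delta)$ be the certificate of Proposition \ref{prop:cert}. Write $\psi=\sum_j\beta_jL_j^*$, omitting the zero terms. Almost surely,
$$1=\sum_j\beta_j\xi(L_j)\le\Bigl(\sum_j|\xi(L_j)|^p\Bigr)^{1/p}\le\Bigl(\sum_j\delta(L_j)\Bigr)^{1/p}\le1 .$$
So the $L_j$ are tight, the $\hat L_j$ cover the heavy points, and
\begin{equation}\label{eq:beta}
\beta_j=\sign(\xi(L_j))\,|\xi(L_j)|^{p-1}.
\end{equation}
At a heavy end we define $\psi$ and $\phi$ as their eventual values along the branch. By bounded convergence, $\E\psi(s)=\alpha_i$ at every heavy point $s\in\hat I_i$.

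We show by induction on $|\min I_i|$ that, almost surely, one of the $\hat L_j$ has the same heavy points as $\hat I_i$. By symmetry, let $\alpha_i>0$. Let $s_1$ be the first heavy point of $\hat I_i$, and let $L$ be the segment of $\psi$ with $s_1\in\hat L$.

A heavy node before $s_1$ belongs to a segment $I_k$ with $|\min I_k|<|\min I_i|$. By the inductive hypothesis it is not in $L$. So $s_1$ is also the first heavy point of $\hat L$. If $s_1$ is an end, we are done. Otherwise Lemma \ref{lem:tight}(1), applied to $I_i$ and then to $L$, gives $\xi(s_1)>0$ and $\xi(L)>0$.

Let $s<s'$ be consecutive heavy points of $\hat I_i$, and suppose that $s\in L$ almost surely. Let $L'$ be the segment of $\psi$ with $s'\in\hat L'$. If $L'\ne L$, write $L=A\cup C$ with $\max A=s$. The nodes strictly between $s$ and $\min L'$ are not heavy, so Lemma \ref{lem:tight} gives
$$\xi(L')\le\xi(C)<\xi(L).$$
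By \eqref{eq:beta}, $\psi(s')\le\psi(s)$, with strict inequality whenever $L'\ne L$. The two variables have the same mean, so $L'=L$ almost surely.

Repeating this step, we see that $\hat L$ almost surely contains all the heavy points of $\hat I_i$. (If there are infinitely many, then $L$ and $I_i$ have the same end.) Any further heavy point of $\hat L$ comes after all of them, and by Lemma \ref{lem:tight}(1) its presence makes $\xi(L)>a_i$. Thus $\psi(s_1)\ge\alpha_i$, with equality only if there is no further heavy point. Since $\E\psi(s_1)=\alpha_i$, equality holds almost surely.

This completes the induction, and we put $I_i'=L$. Each $\hat L_j$ contains a heavy point, so $\psi$ has no other terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\phi$ be extreme. Then (i) follows from Proposition \ref{prop:cert}, and (iii) from Lemmas \ref{lem:random} and \ref{lem:mean}. If (ii) fails, there are consecutive pieces $I_i,N,I_j$ of a segment, with $N$ non-empty and $\phi=0$ on $N$. By \eqref{eq:signs}, $\phi$ lies strictly between the elements $\phi+\alpha_iN^*$ and $\phi+\alpha_jN^*$ of $\mc D$, a contradiction.

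Conversely, assume (i)--(iii). Then (L) holds. Let $\E\psi=\phi$, and write $\psi=\sum_i\alpha_iI_i'^*$ as in Proposition \ref{prop:rigid}. We claim that each $I_i'$ is almost surely a final part of $H_i$. Once this is known, $\pi_i(t)=\Pb(t\in I_i')$ is a sliding. It is trivial by (iii), so $\psi=\phi$ almost surely, and $\phi$ is extreme by Lemma \ref{lem:mean}.

To prove the claim, let $\alpha_i>0$. If $\hat I_i$ has infinitely many heavy points, or if its end is heavy, then $I_i'$ and $I_i$ have the same end and the claim holds. Otherwise let $k$ be the last heavy node of $I_i$, and put
$$Z=\{t>k:(k,t]\text{ contains no heavy node}\}.$$
If $j\ne i$ and $I_j$ or $I_j'$ meets $Z$, then it starts in $Z$, since it does not contain $k$. Apply Lemma \ref{lem:tight}(2) to the tight segment $A=\{s\in I_i:s\le k\}$, with $C$ empty. We get $\alpha_j<0$. Hence
\begin{equation}\label{eq:Z}
\psi\le0\ \text{ on }Z\setminus I_i',\qquad\phi\le0\ \text{ on }Z\setminus I_i .
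\end{equation}
At a node of $I_i$ after $k$, we therefore have $\psi\le\alpha_i=\E\psi$. So this node lies in $I_i'$ almost surely. If $I_i$ is infinite, the claim follows.

Suppose that $I_i$ is finite, and let $t$ be a child of its last node. It remains to show that $\theta=\Pb(t\in I_i')$ is zero. Assume that $\theta>0$; then $t\in Z$. If $t\in I_j'$ with $j\ne i$, then $I_j'$ starts at $t$. So $I_j$ meets $T_t$, and hence $I_j\subset T_t$. If $\phi(t)=0$, condition (ii) excludes every such $j$, and we get the contradiction $\E\psi(t)=\theta\alpha_i>0$. Thus $\phi(t)<0$.

Let $Q$ be the antichain of minimal nodes of $\{r\in Z\cap T_t:\phi(r)=0\}$. We assert that
\begin{equation}\label{eq:Q}
(\phi(t)-\psi(t))_+\le\sum_{r\in Q}\psi(r)_- .
\end{equation}
Indeed, let $t\in I_j'$ with $\alpha_j<\phi(t)$. Then $t<\min I_j$, and the segment $[t,\min I_j)$ is contained in $I_j'\setminus I_j$, hence in $Z$. So $\phi\le0$ on it, by \eqref{eq:Z}. Suppose that $\phi<0$ everywhere on it. By \eqref{eq:signs}, none of its nodes is the last node of a segment $I_l$. Then (L) shows that $\phi$ is non-decreasing along $[t,\min I_j]$, contrary to $\alpha_j<\phi(t)$. So $I_j'$ contains a node $r\in Q$, at which $\psi(r)_-=|\alpha_j|$. This proves \eqref{eq:Q}.

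For $r\in Q$, the equality $\E\psi(r)=0$ and \eqref{eq:Z} give $\E\psi(r)_-=\alpha_i\Pb(r\in I_i')$. The events $\{r\in I_i'\}$, $r\in Q$, are disjoint, and each implies $t\in I_i'$. Therefore
$$\theta(\alpha_i-\phi(t))\le\E(\psi(t)-\phi(t))_+=\E(\phi(t)-\psi(t))_+\le\theta\alpha_i .$$
This contradicts $\phi(t)<0$, and the claim is proved.
\end{proof}

For $p=2$ the next corollary is the description of $Ext(B_{J^*})$ in \cite{AG}.

\begin{corollary}
Let $T=\N$ and list the $I_i$ in increasing order. The functional \eqref{eq:phi} is extreme if and only if $\sum_ia_ie_i\in Ext(B_X)$ and $\bigcup_iI_i$ is an interval.
\end{corollary}
\begin{proof}
Condition (L) always holds, hence so does (iii). Condition (ii) says that the union is an interval. A certificate gives $|\sum_{i\in G}a_i|^p\le\sum_{i\in G}|a_i|^p$ for all finite intervals $G\subset F$. Conversely, these inequalities give a certificate concentrated on the nodes $\min I_i$. By Corollary \ref{cor:line}, they mean that $\sum_ia_ie_i$ is extreme.
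\end{proof}

\section{Separated vectors which are not extreme}\label{sec:ex}

Recall that $x$ is in \emph{weak $\ell_1$} if $\sup_{\lambda>0}\lambda\,\#\{t:|x(t)|>\lambda\}<\infty$. Such a vector belongs to $\ell_r$ for every $r>1$.

\begin{theorem}\label{thm:counter}
Let $T$ be the dyadic tree and $1<p<\infty$. There is a separated unit vector in weak $\ell_1$ which is not in $Ext(B_X)$.
\end{theorem}
\begin{proof}
For an integer $m\ge2$, put $u=1/m$ and
$$K=\frac{(2-u)^p-1-(m+1)u^p}{1+mu^p}.$$
As $m\to\infty$ we have $K\to2^p-1>1$. We fix $m$ so that $K\ge(1+u)^p+u^p$.

\emph{The construction.} We build a tree $R$ in which certain nodes are called \emph{heads}. The root is the head of generation $0$. To each head $b$ of generation $n$ we attach a path of new nodes
$$c_0<b_1<c_1<b_2<\dots<b_m<c_m<a,$$
where $c_0$ is a child of $b$. The nodes $b_1,\dots,b_m$ are heads of generation $n+1$. To the root we attach two such paths instead of one. No node has more than two children, so we regard $R$ as an initial subset of $T$. Let $R_b$ consist of $b$ and the nodes of $R$ at or after the first node of a path attached to $b$.

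For a head $b$ of generation $n$, and for the nodes of a path attached to it, we put
$$x(b)=x(a)=u^n,\qquad x(c_i)=-u^{n+1},\qquad y(b)=(-u)^n,\qquad\delta(b)=Ku^{np}.$$
At the nodes which are not heads, we put $y=0$ and $\delta=|x|^p$. All three functions vanish outside $R$. There are $2m^n$ heads of generation $n\ge1$, so $\delta$ is summable and $x$ is in weak $\ell_1$.

We call \emph{special} the singletons of $R$ which are not heads, and the segments formed by a head and a whole path attached to it. On a segment of the second kind, the sum of $x$ is $(2-u)u^n$ and the sum of $y$ is $(-u)^n+m(-u)^{n+1}=0$. By the choice of $K$,
\begin{equation}\label{eq:special}
|x(S)|^p=\delta(S)\quad\text{and}\quad y(S)=0\qquad\text{for every special }S .
\end{equation}

\emph{The other segments.} Let $S\subset R_b$ be a finite segment, with $b$ of generation $n$. It contains at most one head of generation $n$ and at most $m$ heads of each later generation. Hence
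\begin{equation}\label{eq:ybound}
|y(S)|\le u^n+m\sum_{k>n}u^k\le3u^n .
\end{equation}
If $S$ starts at $b$ and is not special, then
\begin{equation}\label{eq:xbound}
(1-u)u^n\le x(S)\le(1+u)u^n .
\end{equation}
We check this by induction on the length of $S$. If $S$ stays within $b$ and one attached path, its sum is $u^n$ or $(1-u)u^n$. Otherwise $S$ consists of $\{b,c_0,\dots,c_{i-1}\}$, with sum $(1-u)u^n$, followed by a segment of $R_{b_i}$ starting at $b_i$. The latter is special or covered by the inductive hypothesis, so its sum lies in $[0,2u^{n+1}]$.

We now show that for every finite non-special segment $S$ of $R$ there is a head $b$, of generation $n$ say, such that $S\subset R_b$ and
\begin{equation}\label{eq:gap}
|x(S)|\le2u^n,\qquad|x(S)|^p+u^{(n+1)p}\le\delta(S).
\end{equation}
If $S$ starts at a head $b$ and lies in $R_b$, this follows from \eqref{eq:xbound} and the choice of $m$.

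In the remaining case, $S$ starts on a path attached to a head $b$ of generation $n$, and contains some node $c_i$ of that path. Write $S=A\cup C$, where $A$ ends at the last such $c_i$. Then $x(A)\in\{0,-u^{n+1}\}$ and $\delta(A)\ge u^{(n+1)p}$. If $C$ is empty, then $A$ also contains a head, so $\delta(A)\ge2u^{(n+1)p}$ and \eqref{eq:gap} holds. Otherwise $C=\{a\}$, or $C$ starts at $b_{i+1}$ and lies in $R_{b_{i+1}}$. By what we have already proved, $u^{n+1}/2\le x(C)\le2u^n$ and $x(C)^p\le\delta(C)$. Thus $|x(S)|\le x(C)$, and \eqref{eq:gap} follows.

Choose $0<\e\le1/6$ with $(2+3\e)^p-2^p\le u^p$. By \eqref{eq:special}, \eqref{eq:ybound} and \eqref{eq:gap},
\begin{equation}\label{eq:dom}
|x(S)\pm\e y(S)|^p\le\delta(S)\qquad\text{for every finite segment }S .
\end{equation}
Every node of $R$ starts a special segment, so $R$ can be partitioned into special segments. It follows that $\|x\|^p=\sum_t\delta(t)\ge\|x\pm\e y\|^p$, and that every such partition is norming. In particular, $x/\|x\|$ is not extreme.

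\emph{Separation.} Call $t\in R$ \emph{good} if it is the first node of a member of a partition of $R$ into special segments. If $t$ is good and $S$ is a special segment starting at $t$, then all the nodes of $h(S)\cap R$ are good. Indeed, we may replace the partition of $T_t\cap R$ by one containing $S$.

The root is good. The first node of each of its two paths is then good, because we may use the special segment along the other path. If the first node of a path is good, so are all its nodes: the singleton $\{c_i\}$ leads to the next node, and the special segment starting at $b_i$ leads to $c_i$. Finally, if a head $b$ is good, the special segments starting at $b$ show that the first nodes of the paths attached to the corresponding heads $b_1,\dots,b_m$ are good.

By induction on the generation, every node of $R$ is good. Outside $R$ separation is trivial. So $x$ is separated.
\end{proof}

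\begin{corollary}
For any $T$ and $p$, the following are equivalent:
\begin{enumerate}
\item $T$ has at most countably many branches.
\item $Ext(B_X)=\Sigma$.
\item $Ext(B_X)$ is norm closed.
\end{enumerate}
\end{corollary}
\begin{proof}
Corollary \ref{cor:l1} shows that (1) implies (2), and Theorem \ref{thm:closure} shows that (2) and (3) are equivalent.

Suppose that $\Gamma$ is uncountable, and consider the nodes lying on uncountably many branches. At or after each of them there is a node with two children of the same kind. Choosing such splitting nodes repeatedly, we obtain a copy $T_0\subset T$ of the dyadic tree which is closed under greatest lower bounds.

Extension by zero embeds $J_p(T_0)$ isometrically in $X$. Indeed, segments of $T$ meet $T_0$ in segments of $T_0$, and disjoint segments of $T_0$ span disjoint segments of $T$. Each set $T_t\cap T_0$ is empty or a wedge of $T_0$, so separated vectors remain separated. Theorem \ref{thm:counter} now contradicts (2).
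\end{proof}

\begin{corollary}
For the dyadic tree, $Ext(B_X)$ is a dense $G_\delta$ subset of $\Sigma$ whose complement in $\Sigma$ is dense. In particular, it is not an $F_\sigma$ set in the norm topology.
\end{corollary}
\begin{proof}
Each function $x\mapsto\rho_x(s,t)$ is an infimum of continuous functions. So $Ext(B_X)$ is a $G_\delta$ set by Theorem \ref{thm:main}, and it is dense in $\Sigma$ by Theorem \ref{thm:closure}.

Let $z\in\Sigma$ have finite support, and let $t$ be maximal in its support. By symmetry, assume that $z(t)<0$. Transplant the functions $x,y,\delta$ from the proof of Theorem \ref{thm:counter} to the wedge of a child $s$ of $t$. We claim that, for small $\kappa>0$, the vectors $w_\pm=z+\kappa(x\pm\e y)$ satisfy
$$|w_\pm(S)|^p\le d_z(S)+\kappa^p\delta(S)$$
for all finite segments $S$. By \eqref{eq:dom}, we need only consider $S=A\cup C$ with $\max A=t$ and $\min C=s$. From \eqref{eq:ybound}, \eqref{eq:xbound} and the sums of the special segments we get $0\le w_\pm(C)\le3\kappa$. This settles the case $z(A)\le0$. If $z(A)>0$, then $A$ is not tight for $z$, by Lemma \ref{lem:tight}(1). There are finitely many such $A$, so the claim holds for small $\kappa$.

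Thus $\|w_\pm\|^p\le1+\kappa^p\|x\|^p$. The midpoint $w=z+\kappa x$ attains this value on the union of any norming partition of $T\setminus T_s$ for $z$ and any norming partition of $T_s$ for $x$. Hence $w/\|w\|$ is separated and not extreme, and it tends to $z$ as $\kappa\to0$. By Theorem \ref{thm:closure}, the complement is dense. The last assertion follows from Baire's theorem.
\end{proof}

We end by showing that (L) cannot replace (iii) in Theorem \ref{thm:dual}, even for coefficients in weak $\ell_1$.

\begin{example}
View the dyadic tree as the set of finite words in $0$ and $1$. Let $G_0=\{\emptyset\}$ and $G_{n+1}=\{r110,r111:r\in G_n\}$. Put
$$\phi=\kappa\sum_{n\ge0}2^{-n}\sum_{r\in G_n}\bigl(\{r0\}^*-\{r10\}^*\bigr),$$
where $\kappa>0$ is chosen so that \eqref{eq:phi} holds. The support of $\phi$ is an antichain, so (i) and (ii) hold. No node has children with values of opposite signs, so (L) holds too.

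We define a sliding. The function belonging to $\{r0\}$ equals $1$ at $r0$, and $1/4$ at $r$, $r^-$ and $r^{--}$. The function belonging to $\{r10\}$ equals $1$ at $r10$, and $1/4$ at $r1$, $r$ and $r^-$. For $r=\emptyset$ we omit the predecessors of $r$. All the other values are $0$.

Let $r\in G_n$. At $r$, the two singletons associated with $r$ cancel. At $r1$, the coefficient $-\kappa2^{-n}$ is cancelled by two coefficients $\kappa2^{-n-1}$. At $r11$, two positive and two negative coefficients of equal modulus cancel. At most four of the functions are non-zero at any of these nodes. So this is a non-trivial sliding, and $\phi\notin Ext(B_{X^*})$.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} S.A. Argyros, \emph{A study of the extreme points in the unit ball of $JT$}, arXiv:2602.23207 (2026).

\bibitem{AG} S.A. Argyros and M. Gonz\'alez, \emph{The extreme points of the unit ball of the James space $J$ and its dual spaces}, arXiv preprint (June 2024).

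\bibitem{BEW} I. B\'ar\'any, J. Edmonds and L.A. Wolsey, \emph{Packing and covering a tree by subtrees}, Combinatorica 6 (1986), 221--233.

\bibitem{B} S.F. Bellenot, \emph{The maximum path theorem and extreme points of James' space}; see also the account in \cite{AG}.

\bibitem{Br} R.E. Brackebusch, \emph{James space on general trees}, J. Funct. Anal. 79 (1988), 446--475.

\bibitem{F} J.D. Farmer, \emph{Extreme points of the unit ball of the space of Lipschitz functions}, Proc. Amer. Math. Soc. 121 (1994), 807--813.

\bibitem{J1} R.C. James, \emph{A non-reflexive Banach space isometric with its second conjugate space}, Proc. Nat. Acad. Sci. U.S.A. 37 (1951), 174--177.

\bibitem{J2} R.C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. 80 (1974), 738--743.

\bibitem{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. 54 (1975), 81--105.

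\bibitem{OR} E. Odell and H.P. Rosenthal, \emph{A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. 20 (1975), 375--384.

\bibitem{S} W. Schachermayer, \emph{Some more remarkable properties of the James-tree space}, Contemp. Math. 85 (1989), 465--496.

\end{thebibliography}

\end{document}
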